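\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\makeatletter
\renewcommand{\@seccntformat}[1]{\S\csname the#1\endcsname.\quad}
\makeatother

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\newcommand{\vp}{\varpi}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rcod}{\rho_{\mathrm{cod}}}
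\newcommand{\scod}{\sigma_{\mathrm{cod}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GF}{GF}

\title{The $\rho$--$\sigma$ problem for element orders\\ in solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\rho(n)$ be the largest number of primes that can divide the order of a
finite solvable group in which no element order has more than $n$ prime
divisors. Keller conjectured in 1995 that $\rho(n)=3n$ for $n\ge4$, and Jabara
and Keller recently proved that $3n\le\rho(n)\le 4n-1+\pi(2n)$ in this range.
We show that
\[
3n+\pi(n)-3\le\rho(n)\le 3n+\pi(n)
\]
for all $n$, and that $\rho(n)=3n+\pi(n)$ for a set of integers $n$ of density
one. Thus the conjecture is false for every $n\ge7$, although it is
asymptotically correct. The conjectured upper bound does hold for groups whose
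prime divisors all exceed $n$. The proofs use neither computer calculations nor
the classification of finite simple groups.
\end{abstract}

\noindent\textbf{MSC 2020:} 20D60, 20D10, 20C15

\noindent\textbf{Keywords:} element orders; solvable groups;
$\rho$--$\sigma$ problem; $\sigma$-reduced groups; monomial representations

\section{Introduction}\label{sec:intro}

Throughout, ``group'' means ``finite group''.

We write $\vp(m)$ for the set of primes dividing an integer $m\ge1$, and $\pi$
for the prime counting function. The invariants studied here are
\[
\rho(G):=|\vp(|G|)|,\qquad \sigma(G):=\max_{g\in G}|\vp(o(g))|
\]
for a group $G$, and
\[
\rho(n):=\max\{\rho(G)\mid G\text{ solvable},\ \sigma(G)=n\}
\qquad(n\in\mathbb N).
\]
By work of Higman \cite{Hi57}, Zhang \cite{Zh95} and Keller \cite{Ke94,Ke95b},
\begin{equation}\label{eq:small}
\rho(1)=2,\qquad\rho(2)=5,\qquad\rho(3)=8,\qquad\rho(4)=12,
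\end{equation}
and no further value has been determined so far.

Zhang \cite{Zh95} gave a quadratic upper bound for $\rho(n)$. Keller lowered
it to $O(n\ln n)$ in \cite{Ke95a} and to $(4+o(1))n$ in \cite{Ke95c}. Explicit
linear bounds were considered by Yang \cite{Ya21} and by Bellotti, Keller and
Trudgian \cite{BKT23}. The strongest estimates to date are those of Jabara and
Keller \cite{JK26}, who also point out a gap in \cite{BKT23}. They prove that
\[
3n\le\rho(n)\le 4n-1+\pi(2n)\qquad(n\ge4),
\]
and they sharpen the upper bound by computer for $6\le n\le17$. Keller's
conjecture \cite[Conjecture~9]{Ke95c}, an analogue of Huppert's
$\rho$--$\sigma$ conjecture on character degrees, asserts that $\rho(n)=3n$
whenever $n\ge4$.

Our main result determines $\rho(n)$ to within $3$ for all $n$, and exactly for
almost all $n$.

\begin{theoremA}
Every $n\in\mathbb N$ satisfies
\[
3n+\pi(n)-3\le\rho(n)\le 3n+\pi(n).
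\]
If $n\ge31$, then $\rho(n)\ge 3n+\pi(n-6)$. In particular,
\[
\rho(n)=3n+\pi(n)
\]
whenever $n\ge31$ and none of $n-5,\dots,n$ is prime, and hence for a set of
integers $n$ of density one.
\end{theoremA}

So Keller's conjecture fails for every $n\ge7$, and $\rho(n)-3n\sim n/\ln n$.
On the other hand, $\rho(n)/n$ does tend to $3$. Both inequalities in the first
display are sharp: the left one is an equality for $n=3$, and the right one,
for instance, for $n=95$, where $\rho(95)=309$. Table~1 shows the situation for
small $n$.

\begin{center}
\begin{tabular}{l|cccccccc}
\hline $n$ & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12\\ \hline
Lower bound of \cite{JK26} & 15 & 18 & 21 & 24 & 27 & 30 & 33 & 36\\
Lower bound of Theorem A & 15 & 18 & 22 & 25 & 28 & 31 & 35 & 38\\
Upper bound of Theorem A & 18 & 21 & 25 & 28 & 31 & 34 & 38 & 41\\
Upper bound of \cite{Ke95b,JK26} & 18 & 24 & 29 & 33 & 38 & 43 & 48 & 54\\
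\hline
\end{tabular}

\medskip
Table 1. Bounds for $\rho(n)$.
\end{center}

The upper bound comes from the following theorem, which says that only small
primes can be responsible for a failure of the conjecture.

\begin{theoremB}
If $G$ is a solvable group, then at most $3\sigma(G)$ prime divisors of $|G|$
are greater than $\sigma(G)$.
\end{theoremB}

As in \cite{Ke95c,JK26}, we pass to a Hall subgroup for the large primes and
then to a $\sigma$-reduced subgroup. We also rely on Keller's idea
(\cite[Lemma~5]{Ke95a}, \cite[Lemma~4]{Ke95c}) that a Sylow subgroup of large
rank contains an element with fixed points on many modules. The constant $4$ in
\cite{Ke95c,JK26} arises because the even and the odd layers of the derived
series of $G''$ are treated separately. We treat all Sylow subgroups of large
rank at once (\S\ref{sec:key}), and we account for those of small rank by an
exchange with the first two layers (\S\ref{sec:three}).

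The \emph{codegree} of an irreducible character $\chi$ of $G$ is
$|G:\ker\chi|/\chi(1)$. Let $\rcod(G)$ be the number of primes dividing some
codegree of $G$, and $\scod(G)$ the largest number of primes dividing a single
one. Moret\'o \cite[Corollary~1.4]{Mo21} showed that if $\rho(n)\le Kn$ for all
$n$, then $\rcod(G)\le(K+\frac32)\scod(G)$ for all groups $G$. We therefore
obtain the next result, whose two constants replace $\frac{101}{22}$ and
$\frac{67}{11}$ from \cite{JK26}.

\begin{corollaryC}
We have $\rho(n)\le\frac{18}{5}n$ for all $n\in\mathbb N$, and
$\rcod(G)\le\frac{51}{10}\scod(G)$ for all groups $G$.
\end{corollaryC}

This answers affirmatively the questions of \cite[\S9]{JK26} whether
$\rho(n)\le\frac92n$, or even $\rho(n)\le4n$, holds for all $n$.

The lower bounds in Theorem A are special cases of the following result.

\begin{theoremD}
Let $k\ge0$ and $n\ge2k+5$, and let $q_1,\dots,q_k$ be distinct primes with
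$q_j\le n-3j-2$ for $1\le j\le k$. Then $\rho(n)\ge3n+k$.
\end{theoremD}

The bound $\rho(n)\ge3n$ of \cite{JK26} is obtained from prime graphs, and it
is explained there that this method cannot go further, because the complement
of the prime graph of a solvable group is $3$-colorable \cite{GKLNS15}. In our
groups, each $q_j$ gives rise to sets of primes which do not occur together in
an element order, although any two of them do. For $n=7$, $k=1$ and $q_1=2$ we
get a solvable group with $\sigma(G)=7$ and $\rho(G)=22$.

\section{Notation and preliminary results}\label{sec:prelim}

Following Keller, we call $G$ \emph{$\sigma$-reduced} if it is a product
$P_1\cdots P_m$ of Sylow subgroups for distinct primes, where $P_i$ normalizes
$P_j$ whenever $i<j$ and every $P_i$ is isomorphic to a chief factor of $G$. We
need one known fact about these groups (\cite[Lemma~1.3]{Ke94},
\cite[Lemma~3]{Ke95c}): \emph{every solvable group has a $\sigma$-reduced
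subgroup whose order has the same prime divisors.}

Let $G$ be $\sigma$-reduced. The $P_i$ are called the \emph{members} of $G$,
and $M_G$ is the set of members. The subgroups $P_j\cdots P_m$ form a normal
series, so $P_j$ is elementary abelian and irreducible under
$P_1\cdots P_{j-1}$. For $i<j$ the group $C_{P_i}(P_j)$ is normalized by
$P_1\cdots P_{i-1}$, and hence is $1$ or $P_i$. In the first case we write
$P_i\prec P_j$ and say that $P_i$ is \emph{below} $P_j$, and $P_j$ \emph{above}
$P_i$. This relation is transitive: if $P\prec Q\prec R$ and $P$ centralized
$R$, then so would $[Q,P]\ne1$. Incomparable members commute, and every member
is an irreducible module for the product of the members below it.

For $S\subseteq M_G$, the product $G_S$ of the members in $S$ is a Hall
subgroup. The \emph{levels} $S_0,S_1,\dots$ of $S$ are defined by letting $S_j$
be the set of minimal elements of $S\setminus(S_0\cup\dots\cup S_{j-1})$. Each
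$G_{S_j}$ is abelian, and for $j\ge1$ each member of $S_j$ is above some member
of $S_{j-1}$. The levels of $M_G$ itself are denoted by $L_0,L_1,\dots$. The
members of $L_0$ have prime order and normalize all members.

We call $S$ a \emph{face} if one can choose pairwise commuting elements
$1\ne x_P\in P$ for $P\in S$ (cf.\ the prime simplicial complex of
\cite{LR25}). Clearly a face has at most $\sigma(G)$ elements.

The rank of an elementary abelian group $P$ is written $\rk P$, and the
\emph{corank} of $H\le P$ is $\rk P/H$. For $V\in M_G$ let $\overline V$ be
obtained from $V$ by extending scalars to an algebraic closure of the prime
field. An abelian group $B$ acting coprimely on $V$ is diagonalizable on
$\overline V$. The linear characters which occur are its \emph{weights}, and
$\rk C_V(B)=\dim C_{\overline V}(B)$. If $P\prec V$, then the weights of $P$
generate the character group of $P$. Consequently, if $P\prec Q\prec V$, then
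every $1\ne y\in P$ moves some weight of $Q$ on $\overline V$.

Let $\cT$ be a set of members below $V$, and put $D:=G_{\cT}$. A
one-dimensional subspace $\omega$ of $\overline V$ is a \emph{monomial line}
(for $D$) if its distinct $D$-translates are linearly independent. For $Y\le D$
we denote by $Y_\omega$ the stabilizer of $\omega$ in $Y$. If $P\in\cT$, we
choose a complement $P^0$ to $P_\omega$ in $P$ and put
\[
H_\omega(P):=C_P(\omega)\times P^0 .
\]
This subgroup has corank at most $1$, and it equals $P$ if $P_\omega$
centralizes $\omega$. It can be chosen to contain any one given element of $P$
that moves $\omega$.

\begin{lemma}\label{lem:lines}
With this notation, the following hold.
\begin{enumerate}[label=(\arabic*)]
\item $\overline V$ is spanned by monomial lines. If $R\in\cT$ is normal in
$D$, then every weight space of $R$ contains a monomial line.
\item Let $\omega$ be a monomial line and $B\le D$. Then $\rk C_V(B)$ is at
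least the number of $B$-orbits of translates $\eta$ of $\omega$ for which
$B_\eta$ centralizes $\eta$.
\item Let $\omega$ be a monomial line, and let $B=\prod_{P\in\cT}B_P$ be
abelian, where $B_P\le H_\omega(P)$ for all $P$. Then $C_V(B)\ne1$. If, for one
$P\in\cT$, a subgroup $Y$ with $B_P\le Y\le P$ centralizes $B$, then
\[
\rk C_V(B)\ge|Y:B_PY_\omega| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Solvable groups with abelian Sylow subgroups are monomial
\cite[Theorem~6.23]{Is76}, and the action is coprime. This gives the first
assertion of (1). For the second, take a line in the weight space which is
monomial for the stabilizer of the weight. In (2), each of the orbits in
question contributes a fixed vector, namely the sum of the distinct
$B$-translates of a nonzero vector of $\eta$, and these sums are independent.
In (3), $B_\omega=\prod(B_P)_\omega$ centralizes $\omega$. As $BY$ is abelian,
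$B_\eta=B_\omega$ centralizes $\eta$ for every $\eta$ in the $BY$-orbit of
$\omega$, and this orbit splits into $|Y:B_PY_\omega|$ orbits of $B$. Now apply
(2).
\end{proof}

The next lemma is known; see Vrana and Zuiddam \cite[Lemma~3.6]{VZ26}. We
recall the short argument.

\begin{lemma}\label{lem:average}
Let $W$ be an irreducible module for a group $D$, and let $X$ and $I$ be
subspaces of $W$. Then there is a $g\in D$ with
\[
\dim X/(X\cap I^g)\ge\frac{\dim X}{\dim W}\cdot\dim W/I .
\]
\end{lemma}

\begin{proof}
For a subspace $Y$, let $f(Y)$ be the average over $g\in D$ of the dimension of
the image of $Y$ in $W/I^g$. The function $f$ is $D$-invariant, and
$f(Y+Y')+f(Y\cap Y')\le f(Y)+f(Y')$. Let $\mu$ be the minimum of $f(Y)/\dim Y$
over all $Y\ne0$. If it is attained at $Y$ and at $Y'$, then the inequality
shows that it is attained at $Y+Y'$. So there is a unique largest subspace at
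which it is attained. This subspace is invariant, hence equal to $W$. Therefore
$f(X)\ge\mu\dim X$ with $\mu=\dim(W/I)/\dim W$.
\end{proof}

\section{Three sets of Sylow subgroups}\label{sec:three}

In this section and the next, $N\ge2$ is an integer and $G$ is a
$\sigma$-reduced group all of whose prime divisors are at least $N$. We shall
define three subsets of $M_G$ whose sizes add up to $\rho(G)$, and show that
their subsets of size at most $N$ are faces.

For $V\in M_G$ put
\[
E(V):=\{P\in M_G\mid P\prec Q\prec V\text{ for some }Q\in M_G\}.
\]
This set is closed under passing to lower members, and it is empty precisely
when $V\in L_0\cup L_1$. For $T\in L_0$ let
\[
\cA_T:=\{A\in L_1\mid T\text{ is the only member below }A\},\qquad
\cP_T:=\{P\in M_G\mid E(P)=\{T\}\}.
\]
We divide the members $V$ with $|E(V)|\ge2$ into two sets: $\cQ$ consists of
those of rank less than $N^2$, and $\cF$ of the others. Thus $M_G$ is the
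disjoint union of $L_0$, $L_1$, the sets $\cP_T$, $\cQ$ and $\cF$. The
following two lemmas describe $\cP_T$ and $\cQ$ by counting orbits of weights,
a method also used for the rank estimates in \cite[\S7]{JK26}.

\begin{lemma}\label{lem:P}
Let $P\in\cP_T$, let $D$ be the product of the members below $P$, and let
$\FF_P$ be the finite field $\End_D(P)$.
\begin{enumerate}[label=(\arabic*)]
\item $P\in L_2$, and every member of $L_1$ below $P$ belongs to $\cA_T$.
\item $\dim_{\FF_P}P\ge N$, and $C_P(T)\ne1$.
\item Every $Z\in L_0\setminus\{T\}$ acts on $P$ by scalars from $\FF_P$. If
$Z\prec P$, this action is fixed point free.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from $E(P)=\{T\}$. Choose $A$ with $T\prec A\prec P$, and
extend scalars from $\FF_P$ to its algebraic closure. Then $T$ moves some
weight of $A$. As $|T|$ is prime, the $T$-translates of a corresponding weight
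vector are $|T|\ge N$ independent vectors, and their sum is fixed by $T$. This
proves (2). In (3), $Z$ is minimal and does not lie in $E(P)$, so it commutes
with all members below $P$. Hence it acts through $\FF_P^\times$, and it does
so faithfully if $Z\prec P$.
\end{proof}

\begin{lemma}\label{lem:Q}
Let $V\in\cQ$. Then $E(V)=\{T,A\}$ for some $T\in L_0$ and $A\in\cA_T$, every
member below $V$ belongs to $L_0\cup\{A\}\cup\cP_T$, and $C_V(A)\ne1$.
\end{lemma}

\begin{proof}
The product of the members below $V$ is a semidirect product $D=E\ltimes F$,
where $E:=G_{E(V)}$ and $F$ is the abelian group generated by the maximal
members below $V$. Let $\Omega$ be an $E$-orbit of weights of $F$ on
$\overline V$. The common kernel of these weights is normal in $D$ and has
nontrivial fixed points on the irreducible module $V$. So it centralizes $V$,
and is therefore trivial. Thus $\Omega$ generates the character group of $F$.
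Since every member of $E(V)$ acts faithfully on $F$, the group $E$ acts
faithfully on $\Omega$.

Now $1<|\Omega|\le\rk V<N^2$ and $|\Omega|$ divides $|G|$, so $|\Omega|$ is a
prime $q$. By Galois' theorem on solvable groups of prime degree
\cite[II.3.6]{Hu67}, $E$ is a subgroup of the affine group of $\GF(q)$, of
order $qd$ with $d\mid q-1$. We have $d>1$ since $|E(V)|\ge2$, and $d<N^2$, so
$d$ is prime as well. Hence $E(V)=\{T,A\}$, where $T\prec A$ and $A$ is regular
on $\Omega$. It follows that $T\in L_0$, $A\in\cA_T$ and $C_V(A)\ne1$.

Let $P$ be a maximal member below $V$. The only members that can be below $P$
are $T$ and $A$. If $A\prec P$, then $P\in\cP_T$. Otherwise $A$ centralizes
$P$, so all weights in $\Omega$ have the same restriction to $P$. This
restriction is $E$-invariant and generates the character group of $P$. Hence
$E$ centralizes $P$, that is, $P\in L_0$.
\end{proof}

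Define a directed graph on $L_0$ by drawing an arc from $Z$ to $T\ne Z$ if $Z$
is below some member of $\cP_T$. Let $\cR\subseteq L_0$ be minimal such that
every vertex can be reached from $\cR$ by a directed path, and put
$\cN:=L_0\setminus\cR$. By minimality, no arc joins two vertices of $\cR$. Let
$\delta(T)$ be the length of a shortest directed path from $\cR$ to $T$. For
every $T\in\cN$ we can choose $Z_T\in L_0$ and $K_T\in\cP_T$ with
\[
Z_T\prec K_T\qquad\text{and}\qquad\delta(Z_T)=\delta(T)-1 .
\]
Put $\cK:=\{K_T\mid T\in\cN\}$. The three sets are
\begin{align*}
\Phi_1&:=\cR\cup\bigcup_{T\in\cR}\cP_T\cup\bigcup_{T\in\cN}\cA_T,\\
\Phi_2&:=\Bigl(L_1\setminus\bigcup_{T\in\cN}\cA_T\Bigr)
\cup\bigcup_{T\in\cN}\cP_T\cup\cQ,\\
\Phi_3&:=\cF\cup\cK .
\end{align*}
Here $\Phi_1$ and $\Phi_2$ partition $M_G\setminus(\cF\cup\cN)$. The members of
$\cN$ are omitted and those of $\cK$ are counted twice. Since $|\cK|=|\cN|$, we
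have
\begin{equation}\label{eq:sum}
\rho(G)=|\Phi_1|+|\Phi_2|+|\Phi_3| .
\end{equation}

\begin{proposition}\label{prop:12}
The set $\Phi_1$ is a face, and so is every subset of $\Phi_2$ with at most $N$
elements.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:P}(1) and the choice of $\cR$, the only comparable pairs in
$\Phi_1$ are the pairs $T\prec P$ with $T\in\cR$ and $P\in\cP_T$. For these we
have $C_P(T)\ne1$ by Lemma~\ref{lem:P}(2). So $\Phi_1$ is a face.

Let $S\subseteq\Phi_2$ with $|S|\le N$, and put $S':=S\setminus\cQ$. By
Lemmas~\ref{lem:P}(1) and~\ref{lem:Q}, the group $G_{S'}$ is abelian, and no
member of $\cQ$ is below a member of $S$. Let $V\in S\cap\cQ$, with $T$ and $A$
as in Lemma~\ref{lem:Q}. If $T\in\cR$, then no member of $S$ other than $A$ can
be below $V$, and we put $X_V:=C_V(A)$. If $T\in\cN$, then all members of $S$
below $V$ are in $\cP_T$, and we let $X_V$ be an irreducible
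$G_{S'}$-submodule of $V$. Every $P\in S'\cap L_1$ centralizes all the groups
$X_V$. Any other $P\in S'$ has rank at least $N$ and acts on each $X_V$ through
a cyclic quotient. There are fewer than $N$ groups $X_V$, so some nontrivial
element of $P$ centralizes them all. Hence $S$ is a face.
\end{proof}

\section{A key tool}\label{sec:key}

We keep the notation of \S\ref{sec:three}. The heart of the upper bound is the
corresponding statement for $\Phi_3$.

\begin{proposition}\label{prop:3}
Every subset $S$ of $\Phi_3$ with at most $N$ elements is a face.
\end{proposition}

The idea is to impose linear conditions on the elements $x_P$ which leave a
fixed space of rank at least $N$ in each higher member $V$. That space is then
large enough to absorb the conditions coming from the members above $V$. By
Lemma~\ref{lem:lines}(3), such a space can be obtained at the price of one
condition on each member below $V$ and one extra condition on a single member.
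The members of $\cK$ may have no room for the extra condition, and
Steps~1--3 are arranged so that they never have to bear it.

\begin{proof}
Let $S_0,\dots,S_h$ be the nonempty levels of $S$; we may assume that $h\ge1$.
Put $\cK_S:=S\cap\cK$. By Lemma~\ref{lem:P}(1) we have $\cK_S\subseteq S_0$,
and all other members of $S$ have rank at least $N^2$. For $P\in S$ let $U(P)$
be the set of members of $S$ above $P$.

For $V\in S$ let $D_V$ be the product of those members of $S\cup L_0\cup L_1$
which are below $V$. Monomial lines in $\overline V$ are understood with
respect to $D_V$. If $V\in S_j$ and $R\in S_{j-1}$ is below $V$, then $R$ is
normal in $D_V$.

Suppose that $V\in S$ is above some member of $\cK_S$. Among these members
choose $K_T$ with $\delta(T)$ minimal, and put $K(V):=K_T$ and $Z(V):=Z_T$.
Since $\delta(Z_T)<\delta(T)$, Lemma~\ref{lem:P}(3) shows that
\begin{equation}\label{eq:scalar}
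\begin{gathered}
Z(V)\text{ acts by $\FF_P$-scalars on every }P\in\cK_S\text{ below }V,\\
\text{and it acts fixed point freely on }K(V).
\end{gathered}
\end{equation}

Let $P\in S_0$. If $P\in\cK_S$, a \emph{cut} of $P$ is a subgroup containing an
$\FF_P$-subspace of codimension at most $1$. If $P\notin\cK_S$, a \emph{cut} is
a subgroup of corank at most $N$. In both cases, the intersection of $N-1$ cuts
is nontrivial. Every subgroup $H$ of corank at most $1$ is a cut: for
$P\in\cK_S$, write $H$ as the kernel of the trace of an $\FF_P$-linear form.
Together with \eqref{eq:scalar} this gives:
\begin{equation}\label{eq:cut}
\begin{gathered}
\text{if $Z(V)$ is defined, $P\in S_0$ is below $V$, and $H\le P$ has corank at
most $1$,}\\
\text{then the intersection of any $N$ conjugates of $H$ under $Z(V)$ is a
cut.}
\end{gathered}
\end{equation}

If $h\ge3$, choose $Q^*\in S_1$ with $|U(Q^*)|$ maximal and put $w(Q^*):=2$.
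For all other $Q\in S_1$, and for all $Q\in S_1$ if $h\le2$, put $w(Q):=1$. For
$P\in S_0$ let
\[
c(P):=\sum_{Q\in S_1\cap U(P)}w(Q),\qquad u(P):=|S_2\cap U(P)| .
\]
Since $S_3\ne\emptyset$ whenever $Q^*$ is defined, we have
\begin{equation}\label{eq:cu}
c(P)+u(P)\le N-1 .
\end{equation}

\medskip\noindent
\emph{Step 1: four types of members of $S_2$.}
Let $V\in S_2$. We say that $V$ has \emph{type} I if $P\prec Q\prec V$ for some
$P\in S_0\setminus\cK_S$ and $Q\in S_1$. Suppose that this is not so. Then
$K(Q)$ is defined for every $Q\in S_1$ below $V$, and $K(V)$ is defined. By
Lemma~\ref{lem:lines}(1) we can fix a monomial line $\eta_V$ in $\overline V$
which is not centralized by $K(V)$. We say that $V$ has
\begin{itemize}
\item \emph{type} II if $|Z(V)|$ divides the order of the stabilizer of
$\eta_V$ in $D_V$;
\item \emph{type} III if it does not have type II and, for some $P\in\cK_S$
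below $V$, the stabilizer of $\eta_V$ in $P$ has corank greater than
$N/(N-c(P))$;
\item \emph{type} IV otherwise.
\end{itemize}
For $P\in\cK_S$ let $W_P$ be the largest $\FF_P$-subspace of $P$ which
stabilizes $\eta_V$ for every $V\in S_2\cap U(P)$ of type IV. A subgroup of
corank $d$ contains an $\FF_P$-subspace of codimension at most $d$. So, by
\eqref{eq:cu}, the codimension of $W_P$ is at most
\[
\frac{u(P)N}{N-c(P)}\le N-\frac{N}{N-c(P)} .
\]
If $c(P)\ge1$, this is less than $N-1$, and hence $\dim_{\FF_P}W_P\ge2$.

\medskip\noindent
\emph{Step 2: the levels $S_0$ and $S_1$.}
For each $Q\in S_1$ we choose $w(Q)N$ independent weight vectors of $G_{S_0}$
in $\overline Q$. If $K(Q)$ is not defined, the choice is arbitrary; note that
$\rk Q\ge N^2\ge2N$.

Otherwise put $K:=K(Q)$ and $Z:=Z(Q)$. As $K$ is faithful on $Q$, some weight
$\lambda_1$ is nontrivial on $W_K$. By \eqref{eq:scalar}, all $Z$-conjugates of
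$\lambda_1$ are trivial on a common $\FF_K$-hyperplane of $K$, and this
hyperplane meets $W_K$ nontrivially. If $w(Q)=2$, we choose a second weight
$\lambda_2$ which is nontrivial on that intersection; it is not $Z$-conjugate
to $\lambda_1$. Again by \eqref{eq:scalar}, each $\lambda_i$ has $|Z|\ge N$
distinct $Z$-conjugates, all nontrivial on $W_K$. We take $N$ weights from each
of these $w(Q)$ orbits, and one weight vector for each of them.

For $P\in S_0$ let $X_P$ be the subgroup of $P$ that fixes all the vectors
chosen, for all $Q$. Only the $Q$ above $P$ matter here. By the definition of a
cut and by \eqref{eq:cut}, $X_P$ is an intersection of $c(P)$ cuts. In
particular $X_P\ne1$, and
\begin{equation}\label{eq:ratio}
\frac{\rk X_P}{\rk P}\ge\frac{N-c(P)}{N}\qquad(P\in\cK_S).
\end{equation}
For $Q\in S_1$ let $X_Q$ be the centralizer of $\prod_{P\in S_0}X_P$ in
$[Q,W_{K(Q)}]$ if $K(Q)$ is defined, and in $Q$ otherwise. The vectors chosen
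for $Q$ lie in the scalar extension of $X_Q$, so
\begin{equation}\label{eq:rankQ}
\rk X_Q\ge w(Q)N .
\end{equation}
The groups $X_P$ with $P\in S_0\cup S_1$ commute with each other. This finishes
the proof if $h=1$, so let $h\ge2$.

\medskip\noindent
\emph{Step 3: the level $S_2$.}
Let $V\in S_2$. For all $P\in S$ below $V$ we define subgroups $H(P,V)\le P$,
which are cuts for $P\in S_0$ and have corank at most $1$ for $P\in S_1$, with
the following property:
\begin{equation}\label{eq:level2}
\begin{gathered}
\text{if $B=\textstyle\prod_P B_P$, where $B_P\le X_P\cap H(P,V)$}\\
\text{and $B_P$ is cyclic for $P\in S_0$, then $\rk C_V(B)\ge N$.}
\end{gathered}
\end{equation}
For the first three types we select one member $P\in S_0$ below $V$ and a
monomial line $\omega$. When $P\in\cK_S$, we shall apply
Lemma~\ref{lem:average} to $P$ as a module for the product of the members below
it. This product lies in $D_V$, and the stabilizer of $\eta_V^g$ in $P$ is
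$(P_{\eta_V})^g$ for each of its elements $g$.

\emph{Type} I. Take $P\prec Q\prec V$ as in the definition. The group $X_P$
moves a weight of $Q$ on $\overline V$, so by Lemma~\ref{lem:lines}(1) it moves
a monomial line $\omega$.

\emph{Type} II. Take $P:=K(V)$, and let $r$ be its prime. Let $\eta$ be any
translate of $\eta_V$, with stabilizer $I$ in $D_V$. A Hall
$\{|Z(V)|,r\}$-subgroup of $I$ has order divisible by $|Z(V)|$ and is conjugate
to a subgroup of the Frobenius group $Z(V)P$. Hence its Sylow $r$-subgroup lies
in its derived subgroup, and $r$ does not divide $|I:I'|$. It follows that
$P_\eta$ centralizes $\eta$, so that $H_\eta(P)=P$. In particular $P$ moves
$\eta_V$, because it does not centralize it. By Lemma~\ref{lem:average}, the
group $X_P$ moves some translate $\omega$ of $\eta_V$.

For types I and II, choose $J\le P$ of corank $1$ which contains $(X_P)_\omega$
but not $X_P$, and put $H(P,V):=J\cap H_\omega(P)$. This is a cut: its corank
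is at most $2\le N$ for type I, where $P\notin\cK_S$, and it is $1$ for
type~II.

\emph{Type} III. Take $P$ as in the definition. By Lemma~\ref{lem:average} and
\eqref{eq:ratio}, there is a translate $\omega$ of $\eta_V$ such that
$(X_P)_\omega$ has corank at least $2$ in $X_P$. Put $H(P,V):=H_\omega(P)$.

For all three types put $H(P_1,V):=H_\omega(P_1)$ for the other members
$P_1\in S$ below $V$. If $B$ is as in \eqref{eq:level2}, then
$B_P(X_P)_\omega$ is a proper subgroup of $X_P$. For types I and II this is
because it lies in $J$, and for type III because $B_P$ is cyclic. Its index is
therefore at least $N$, and Lemma~\ref{lem:lines}(3) with $Y=X_P$ yields
\eqref{eq:level2}.

\emph{Type} IV. Put $\omega:=\eta_V$ and $Z:=Z(V)$, and let $D^*$ be the
product of the members of $S$ below $V$. Then $Z$ normalizes $D^*$, and the
prime $|Z|$ does not divide $|D^*|$. Since $V$ does not have type II, the group
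$Z$ fixes no translate of $\omega$, and hence no $D^*$-orbit of translates. So
the lines $\omega^z$, $z\in Z$, lie in distinct $D^*$-orbits. Choose distinct
$z_1,\dots,z_N\in Z$, and put
\[
H(P,V):=\bigcap_{i=1}^N H_\omega(P)^{z_i}\quad(P\in S_0),\qquad
H(Q,V):=Q\quad(Q\in S_1).
\]
The former groups are cuts by \eqref{eq:cut}.

Let $B$ be as in \eqref{eq:level2}, and let $\eta=\omega^{z_i}$. For $P\in S_0$
the group $(B_P)_\eta$ centralizes $\eta$ by construction. Now let $Q\in S_1$
be below $V$, and put $W:=W_{K(Q)}$. This group stabilizes $\omega$ by Step~1,
and it is normalized by $Z$ by \eqref{eq:scalar}. So it stabilizes $\eta$ and
normalizes $Q_\eta$. By coprime action,
\[
(B_Q)_\eta\le Q_\eta\cap[Q,W]=[Q_\eta,W],
\]
and the last group centralizes $\eta$, as both $Q_\eta$ and $W$ stabilize this
line. Thus $B_\eta$ centralizes $\eta$, and \eqref{eq:level2} follows from
Lemma~\ref{lem:lines}(2).

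\medskip\noindent
\emph{Step 4: the higher levels.}
We now define $H(P,V)$ for $V\in S_j$ with $j\ge3$, together with descending
chains $X_Q=X_Q^{(1)}\ge X_Q^{(2)}\ge\dots\ge X_Q^{(h)}$ for $Q\in S_1$. For
every $R\in S_2\cup\dots\cup S_{h-2}$ fix a member $Q(R)\in S_1$ below $R$,
taking $Q(R)=Q^*$ whenever $Q^*\prec R$. For $2\le j\le h$, the group
$X_Q^{(j)}$ will be the intersection of $X_Q^{(j-1)}$ with
\begin{itemize}
\item the groups $H(Q,V)$ for $V\in S_j\cap U(Q)$, and,
\item if $3\le j<h$, one subgroup $J_R$ of corank $1$ in $X_Q^{(j-1)}$ for each
$R\in S_{j-1}$ with $Q(R)=Q$.
\end{itemize}
Every $H(Q,V)$ will have corank at most $1$. If $h=2$, the total loss of rank
is thus at most $|U(Q)|<N$. If $h\ge3$, it is at most $2|U(Q^*)|<2N$ for
$Q=Q^*$, while for $Q\ne Q^*$ the maximality of $|U(Q^*)|$ bounds it by
\[
|U(Q)|+|U(Q)\setminus U(Q^*)|\le|U(Q^*)\cup U(Q)|<N .
\]
By \eqref{eq:rankQ}, the groups $X_Q^{(j)}$ therefore remain nontrivial at
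every stage of the construction.

Let $3\le j<h$. For $R\in S_{j-1}$ put $Y_R:=X_{Q(R)}^{(j-1)}$. This group is
nontrivial and faithful on $R$, so it acts nontrivially on some irreducible
$Y_R$-submodule $R_0$ of $R$. Let $J_R:=C_{Y_R}(R_0)$, which has corank $1$ in
$Y_R$. For $V\in S_j$ choose $R\in S_{j-1}$ below $V$, and a weight of $R$ on
$\overline V$ which is nontrivial on $R_0$. Let $\omega_V$ be a monomial line
in the corresponding weight space. An element of $Y_R\setminus J_R$ acts fixed
point freely on $R_0$ and so moves this weight. Hence
\begin{equation}\label{eq:J}
(Y_R)_{\omega_V}\le J_R .
\end{equation}
Put $H(P,V):=H_{\omega_V}(P)$ for all $P\in S$ below $V$.

If $h\ge3$ and $V\in S_h$, we again put $H(P,V):=H_{\omega_V}(P)$ for a
monomial line $\omega_V$. This line is arbitrary, except in the case treated at
the end of this step.

We claim that for each $P\in S_0$ there is an element
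\begin{equation}\label{eq:xP}
1\ne x_P\in X_P\cap\bigcap_{V\in U(P)\setminus S_1}H(P,V).
\end{equation}
The right hand side is an intersection of at most $|U(P)|$ cuts if $h=2$, and
of at most $|U(P)|+1$ cuts if $h\ge3$. This number is at most $N-1$, except
possibly when $h\ge3$ and $S_0=\{P\}$. In that case we choose $x_P$ before
dealing with $S_h$, subject only to the at most $|U(P)|+1-|S_h|\le N-1$ cuts
defined until then. Each $V\in S_h$ is above some $R\in S_{h-1}$, and
$P\prec R$. So $x_P$ moves a weight of $R$ on $\overline V$, and we take
$\omega_V$ in its weight space. As $x_P$ moves $\omega_V$, we can choose
$H_{\omega_V}(P)$ to contain $x_P$. This proves the claim.

\medskip\noindent
\emph{Step 5: the remaining elements.}
For $j=2,\dots,h$ in turn, let $B^{(j)}$ be generated by the groups $X_Q^{(j)}$
with $Q\in S_1$ and the elements $x_P$ with
$P\in S_0\cup S_2\cup\dots\cup S_{j-1}$. For each $V\in S_j$ we shall choose
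\begin{equation}\label{eq:xV}
1\ne x_V\in C_V(B^{(j)})\cap\bigcap_{V_1\in U(V)}H(V,V_1).
\end{equation}
Suppose that this has been done for the earlier levels. Then $B^{(j)}$ is
abelian, and it is centralized by all the groups $X_Q^{(j-1)}$. Let $V\in S_j$
and $B:=B^{(j)}\cap D_V$. The members of $S_0\cup\dots\cup S_{j-1}$ which are
not below $V$ centralize $V$, so $C_V(B^{(j)})=C_V(B)$. By \eqref{eq:xP},
\eqref{eq:xV} and the definition of $X_Q^{(j)}$, we have
$B_P:=B\cap P\le H(P,V)$ for every $P\in S$ below $V$.

If $j=2$, then $\rk C_V(B)\ge N$ by \eqref{eq:level2}. If $3\le j<h$, let $R$
be the member chosen for $V$ in Step~4. Then
$B_{Q(R)}(Y_R)_{\omega_V}\le J_R<Y_R$ by \eqref{eq:J}, so
Lemma~\ref{lem:lines}(3) with $Y=Y_R$ again gives $\rk C_V(B)\ge N$. In both
cases $x_V$ exists, because the fewer than $N$ groups $H(V,V_1)$ have corank at
most $1$. If $j=h\ge3$, then $U(V)=\emptyset$, and $C_V(B)\ne1$ by
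Lemma~\ref{lem:lines}(3).

Finally choose $1\ne x_Q\in X_Q^{(h)}$ for $Q\in S_1$. The elements $x_P$,
$P\in S$, commute pairwise, so $S$ is a face.
\end{proof}

\section{Proofs of Theorem B and Corollary C}\label{sec:proofs}

\begin{proof}[Proof of Theorem B]
We may assume that $n:=\sigma(G)\ge1$. Take a Hall subgroup of $G$ for the
primes greater than $n$, and in it a $\sigma$-reduced subgroup $H$ whose order
has the same prime divisors. We apply \S\S\ref{sec:three}--\ref{sec:key} to $H$
with $N=n+1$. Since $\sigma(H)\le n$, there is no face with $N$ elements. By
Propositions~\ref{prop:12} and~\ref{prop:3}, each of $\Phi_1,\Phi_2,\Phi_3$
therefore has at most $n$ elements, and \eqref{eq:sum} gives $\rho(H)\le3n$.
\end{proof}

Adding the primes up to $n$, we obtain
\begin{equation}\label{eq:upper}
\rho(n)\le3n+\pi(n)\qquad(n\in\mathbb N).
\end{equation}

\begin{proof}[Proof of Corollary C]
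For $n\ge5$ we have $\pi(n)\le\frac{n+1}2\le\frac35n$, so \eqref{eq:upper}
yields $\rho(n)\le\frac{18}5n$. For $n\le4$ this bound follows from
\eqref{eq:small}. The second assertion is Moret\'o's theorem, quoted in
\S\ref{sec:intro}, with $K=\frac{18}5$.
\end{proof}

\section{A lower bound}\label{sec:lower}

We build groups from partially ordered sets by repeatedly inducing linear
characters, in the spirit of the construction in
\cite[Theorem~2.8]{GKLNS15}. The additional ingredient is that the kernels of
these characters are put in general position. A first instance of this
phenomenon, with two kernels in different orbits, appears in an example in
\cite[\S5]{JK26}.

In a finite partially ordered set $\Pi$, we write $u\lessdot v$ if $v$
\emph{covers} $u$, that is, if $u<v$ and nothing lies strictly between them. As
before, $E(v)$ is the set of elements $u<v$ which are not covered by $v$.

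\begin{lemma}\label{lem:realize}
Let $t_1,\dots,t_k$ be distinct minimal elements of $\Pi$, and let
$q_1,\dots,q_k$ be distinct primes. There are a solvable group $G$ and a
bijection $v\mapsto p_v$ from $\Pi$ onto $\vp(|G|)$, with $p_{t_j}=q_j$ and all
other $p_v$ as large as we please, having the following properties.
\begin{enumerate}[label=(\arabic*)]
\item For each antichain $S$ in $\Pi$, some element of $G$ has order
$\prod_{v\in S}p_v$.
\item Let $g\in G$ and $S:=\{v\in\Pi\mid p_v\text{ divides }o(g)\}$, and let
$v\in S$. If $E(v)=\emptyset$, then no element of $S$ covers $v$. If
$E(v)=\{t_j\}$, then fewer than $q_j$ elements of $S$ cover $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We adjoin elementary abelian $p_v$-groups $P_v$ one at a time, along a linear
extension of $\Pi$ starting with $t_1,\dots,t_k$. The group $P_u$ will
normalize $P_v$ if $u<v$, and commute with it if $u$ and $v$ are incomparable;
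this gives (1). Put $D_v:=\prod_{u<v}P_u$ and $d(v):=\prod_{u\in E(v)}|P_u|$.
The group $P_v$ will have rank $d(v)$. Together with it we choose subgroups
$H_{v,w}$ of index $p_v$ in $P_v$, one for each $w$ covering $v$, such that
\begin{equation}\label{eq:generic}
\bigcap_{w\in\Lambda}H_{v,w}^{\,g_w}=1
\quad\text{for every set $\Lambda$ of $d(v)$ covers of $v$ and all
$g_w\in D_v$.}
\end{equation}

If $v$ is minimal, $P_v$ is a new direct factor of prime order $p_v$, and
$H_{v,w}=1$. Otherwise $F_v:=\prod_{u\lessdot v}P_u$ is an abelian normal
subgroup of index $d(v)$ in $D_v$. By Dirichlet's theorem there are arbitrarily
large primes $p_v\equiv1\pmod{|D_v|}$. For such a prime there is a homomorphism
$F_v\to\GF(p_v)^\times$ with kernel $\prod_{u\lessdot v}H_{u,v}$. Let $P_v$ be
the $D_v$-module induced from it. In the group constructed so far, the product
of the $P_u$ with $u\not<v$ is a normal complement to $D_v$. We let it act
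trivially on $P_v$ and form the semidirect product.

To achieve \eqref{eq:generic}, choose linear forms $\psi_w$ on $P_v$
successively, in such a way that no $D_v$-translate of $\psi_w$ lies in the
span of at most $d(v)-1$ translates of the earlier forms. The number of proper
subspaces to be avoided is bounded independently of $p_v$, so this is possible
if $p_v$ is large. Then $H_{v,w}:=\ker\psi_w$ satisfies \eqref{eq:generic}.

For (2), it suffices to show that $S$ cannot contain $v$ together with a set
$\Lambda$ of $d(v)$ covers of $v$. Suppose that it does. The group
$P_v\ltimes\prod_{w\in\Lambda}P_w$ is a Hall subgroup of $G$, so it contains a
conjugate of the appropriate power of $g$. After a further conjugation we find
$1\ne x\in P_v$ with $C_{P_w}(x)\ne1$ for all $w\in\Lambda$. Now $P_v$ is
normal in $D_w$, and $D_w$ induces the same automorphisms on it as $D_v$ does.
Hence $P_w$ is a sum of one-dimensional $P_v$-modules whose kernels are
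$D_v$-conjugates of $H_{v,w}$. So $x$ lies in such a conjugate for every
$w\in\Lambda$, contrary to \eqref{eq:generic}.
\end{proof}

Let $n$, $k$ and $q_1,\dots,q_k$ be as in Theorem D, and put $m:=n-k-2$. From
$n\ge2k+5$ we get $m\ge3$ and $n-1\le2m-2$. We regard $\mathbb Z/2m\mathbb Z$
as a circle, with the half circles
\[
I_r:=\{r,r+1,\dots,r+m-1\}\qquad(r\in\mathbb Z/2m\mathbb Z).
\]
Choose a map $\varphi\colon\{1,\dots,n\}\to\mathbb Z/2m\mathbb Z$ which avoids
the values $m$ and $m+1$, is injective on $\{2,\dots,n\}$, and satisfies
\[
\varphi(1)=\varphi(2),\qquad\varphi(n-1)=0,\qquad\varphi(n)=1 .
\]
Let $\Pi$ consist of the elements
\[
t_j,\ a_j\ \ (0\le j\le k),\qquad b_j\ \ (1\le j\le k),\qquad
f_r\ \ (r\in\mathbb Z/2m\mathbb Z),\qquad x,\ y,\qquad c_1,\dots,c_n .
\]
Their number is $(3k+2)+2m+2+n=3n+k$. The order on $\Pi$ is generated by the
following relations:
\begin{enumerate}[label=(R\arabic*)]
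\item $t_j\lessdot a_j\lessdot b_j$ for $1\le j\le k$;\quad $t_j\lessdot a_0$
for $0\le j\le k$;\quad $t_i\lessdot b_j$ for $0\le i<j\le k$;
\item $t_j\lessdot c_l$ for odd $l\le2j+2$;\quad $a_j\lessdot c_l$ for even
$l\le2j+2$;\quad $b_j\lessdot c_l$ for $l>2j+2$;
\item $f_1\lessdot f_{m+1}$;\quad $f_{r+m}\lessdot f_r$ for
$r\in\{0,2,3,\dots,m-1\}$;
\item $f_r\lessdot c_l$ whenever $\varphi(l)\notin I_r$;
\item $x\lessdot y,f_0,f_{m+1},c_{n-1}$;\quad $f_1,f_{m+2}\lessdot y$;\quad
$y\lessdot c_n$.
\end{enumerate}
We call the set of those $t_j,a_j,b_j$ which have a given index $j$ the $j$-th
\emph{column}, and we write $\Sigma$ for the union of the columns. Columns that
are paths on three vertices also occur in the graphs $F_n$ of
\cite[\S8]{JK26}.

\begin{lemma}\label{lem:cover}
The relations \textup{(R1)--(R5)} are precisely the covering relations of
$\Pi$. The $c_l$ are maximal, $E(b_j)=\{t_j\}$ for $1\le j\le k$, and
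$E(v)=\emptyset$ for all $v$ other than the $b_j$ and the $c_l$.
\end{lemma}

\begin{proof}
We must check that, for each $v$, the elements listed as being covered by $v$
form an antichain. The elements $t_j$, $x$, $f_1$, $f_m$ and
$f_{m+2},\dots,f_{2m-1}$ are minimal. The $a_j$, the remaining $f_r$ and $y$
lie above minimal elements only. The elements below $b_j$ are $a_j$ and
$t_0,\dots,t_j$, and only $t_j$ is below $a_j$. This settles everything except
the case $v=c_l$.

Let $l\in\{2i+1,2i+2\}$. In $\Sigma$, the elements listed for $c_l$ are the
$b_j$ with $j<i$, together with either all $t_j$ or all $a_j$ with $j\ge i$.
These form an antichain, and they are incomparable with $x$, $y$ and the $f_r$.
Of each pair $f_r,f_{r+m}$, exactly one is listed for $c_l$. Finally, $f_0$ and
$f_{m+1}$ are not listed for $c_{n-1}$, since $0\in I_0\cap I_{m+1}$, and $f_1$
and $f_{m+2}$ are not listed for $c_n$, since $1\in I_1\cap I_{m+2}$.
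\end{proof}

\begin{lemma}\label{lem:size}
Let $S\subseteq\Pi$ have the following two properties.
\begin{enumerate}[label=(\roman*)]
\item If $u\lessdot v$ and $u$ is not one of the $b_j$, then
$\{u,v\}\not\subseteq S$.
\item If $b_j\in S$, then $S$ contains fewer than $q_j$ of the $c_l$ with
$l>2j+2$.
\end{enumerate}
Then $|S|\le n$.
\end{lemma}

\begin{proof}
A column meets $S$ in at most one element, unless the intersection is
$\{t_i,b_i\}$ for some $i\ge1$. By (R1) this happens for at most one $i$, and
if it does, then $S$ contains neither $t_0$ nor $a_0$. Hence
\begin{equation}\label{eq:Sigma}
|S\cap\Sigma|\le j+1\quad\text{if $S$ meets no column of index greater than
$j$.}
\end{equation}
Put $\varepsilon:=|S\cap\{x,y\}|$, so that $\varepsilon\le1$.

\emph{Suppose first that $S$ contains some $f_r$.} Let $e$ be the number of the
$f_r$ in $S$, and let $L:=\{\varphi(l)\mid c_l\in S\}$. We claim that
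\begin{equation}\label{eq:circle}
|L|+e+\varepsilon\le m+1 .
\end{equation}
By (R3) we have $e\le m$, so we may assume that $L\ne\emptyset$. By (R4), $L$
lies in the intersection $J$ of the half circles $I_r$ with $f_r\in S$. The set
$J$ is an arc, and it is contained in exactly $m+1-|J|$ half circles. Thus
$|L|+e\le m+1$, and it remains to show that $\varepsilon=0$ in the case of
equality. In that case $L=J$, and $f_r\in S$ whenever $J\subseteq I_r$. As the
arc $J=L$ avoids $m$, it contains $0$ or lies in one of $I_0$ and $I_{m+1}$. So
$S$ contains one of $c_{n-1},f_0,f_{m+1}$, and $x\notin S$. Likewise $J$ avoids
$m+1$, so $S$ contains one of $c_n,f_1,f_{m+2}$, and $y\notin S$. This proves
\eqref{eq:circle}.

If $c_1$ and $c_2$ are not both in $S$, then $S$ contains exactly $|L|$ of the
$c_l$, and \eqref{eq:Sigma} and \eqref{eq:circle} give $|S|\le(k+1)+(m+1)=n$.
If both are in $S$, then by (R2) no $t_j$ or $a_j$ is in $S$, and
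$|S|\le k+(m+2)=n$.

\emph{Now suppose that $S$ contains no $f_r$.} Let $\mu$ be the number of the
$c_l$ outside $S$. We have to show that $\mu\ge|S\cap\Sigma|+\varepsilon$. By
(R5), at least $\varepsilon$ of the elements $c_{n-1},c_n$ are outside $S$. So
we may assume that $S$ meets $\Sigma$. Let $j$ be the largest index of a column
meeting $S$.

If $t_j$ or $a_j$ is in $S$, then at least $j+1$ of the elements
$c_1,\dots,c_{2j+2}$ are outside $S$. Since $2j+2<n-1$, we get
$\mu\ge j+1+\varepsilon$, which suffices by \eqref{eq:Sigma}. Otherwise
$b_j\in S$. By (ii), the number of $c_l\notin S$ with $l>2j+2$ is then at least
\[
(n-2j-2)-(q_j-1)\ge j+1 .
\]
This suffices if $|S\cap\Sigma|\le j$. If $|S\cap\Sigma|=j+1$, then $S$
contains some $t_i$ or $a_i$. So $c_1$ or $c_2$ is outside $S$ as well, and
$\mu\ge j+2$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $G$ be the group attached to $\Pi$ by Lemma~\ref{lem:realize}. Then
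$\rho(G)=|\Pi|=3n+k$. By Lemmas~\ref{lem:realize}(2) and~\ref{lem:cover}, the
set of $v\in\Pi$ for which $p_v$ divides the order of a given element satisfies
the hypotheses of Lemma~\ref{lem:size}. Thus $\sigma(G)\le n$. Equality holds
because $\{c_1,\dots,c_n\}$ is an antichain.
\end{proof}

\begin{proof}[Proof of Theorem A]
The upper bound is \eqref{eq:upper}. Let $\ell_1<\ell_2<\cdots$ be the sequence
of primes. As $\ell_i\equiv\pm1\pmod6$ for $i\ge3$, we have
$\ell_{i+2}-\ell_i\ge6$ for these $i$. Therefore, for all $d\ge0$,
\begin{equation}\label{eq:gaps}
\ell_{i+d}-\ell_i\ge3d-1\quad(i\ge3),\qquad
\ell_{i+d}-\ell_i\ge3d-4\quad(i\ge1),
\end{equation}
where the second inequality follows from the first together with
$\ell_3-\ell_2=2$ and $\ell_3-\ell_1=3$.

For $n\le4$, the bound $\rho(n)\ge3n+\pi(n)-3$ follows from \eqref{eq:small}.
For $n\ge5$ put $k:=\pi(n)-3$ and $q_j:=\ell_{k+1-j}$. Then
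$2k+5=2\pi(n)-1\le n$, and \eqref{eq:gaps} with $d=j+2$ gives
\[
q_j\le\ell_{k+3}-(3j+2)\le n-3j-2 .
\]
So Theorem D yields $\rho(n)\ge3n+\pi(n)-3$.

Now let $n\ge31$, and put $k:=\pi(n-6)$ and $q_j:=\ell_{k+1-j}$. At most
$(n-4)/3$ positive integers up to $n-6$ are prime to $6$. Among them are $1$,
$25$ and all primes up to $n-6$ other than $2$ and $3$. Hence $3k\le n-4$. This
implies $n\ge2k+5$, and also $q_j\le n-3j-2$ for $q_k=2$ and $q_{k-1}=3$. For
$j\le k-2$, the first inequality of \eqref{eq:gaps} with $d=j-1$ gives
\[
q_j\le\ell_k-(3j-4)\le n-3j-2 .
\]
So Theorem D yields $\rho(n)\ge3n+\pi(n-6)$.

If none of $n-5,\dots,n$ is prime, then $\pi(n-6)=\pi(n)$, and the two bounds
coincide. At most $6\pi(x)=o(x)$ integers $n\le x$ fail this condition.
\end{proof}

\section{Further remarks}\label{sec:further}

\begin{remark}
The threshold $\sigma(G)$ in Theorem B cannot be lowered to $\sigma(G)-6$.
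Indeed, let $q$ be any prime, and carry out the construction of
\S\ref{sec:lower} with $n=q+5$, $k=1$ and $q_1=q$, choosing all other primes
greater than $q$. The resulting group has $\sigma(G)=n$, and its order has
$3n+1$ prime divisors, all greater than $n-6$.
\end{remark}

Theorem A does not determine $\rho(n)$ for every $n$. It leaves at most four
possible values. For $n\ge31$ it leaves at most three, since six consecutive
integers greater than $3$ include at most two primes. Two questions remain.

\begin{question}
Is there an integer $c$ such that $\rho(n)=3n+\pi(n-c)$ for all sufficiently
large $n$? By Theorem A, such a $c$ would satisfy $0\le c\le6$.
\end{question}

\begin{question}
Is $\rho(5)=15$, and is $\rho(6)=18$? These are the only cases of Keller's
conjecture that are still undecided.
\end{question}

\end{document}
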